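\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\k{\mathsf k}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\t{\mathfrak t}
\def\a{\mathfrak a}
\def\m{\mathfrak m}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\O{\mathcal O}
\def\R{\mathcal R}
\def\D{\mathcal D}
\def\sR{\mathsf R}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kdim}{Kdim}

\begin{document}
\title{Which invariants of the Weyl algebra are Galois orders?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite reflection groups $W\subset GL_n$ for which the invariant subalgebra $A_n^W$ of the Weyl algebra is a Galois order over some commutative subalgebra. They are the products of groups $G(m,p,r)$ in their monomial representations. For all other reflection groups, including the exceptional ones, no spherical rational Cherednik algebra is even a Galois ring. Neither is any noncommutative Kleinian singularity of type $E$. We also find all finite linear groups for which $A_n^W$ is a Galois order over the standard subalgebra, and decide when it is free over that subalgebra.
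\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\k$ of characteristic zero.

Galois rings and orders were introduced by Futorny and Ovsienko \cite{FO} to study representations of an algebra through a large commutative subalgebra. A recent account of the theory and its examples is given in \cite{FHJS}.

Let $A_n$ be the Weyl algebra with generators $x_i,\partial_i$, and put $t_i=\partial_ix_i$. Futorny and Schwarz \cite{FS} proved that $A_n^W$ is a Galois order over $\k[t_1,\dots,t_n]^W$ when $W$ is $G(m,1,n)$, an alternating group, or a power of a cyclic group. LePage and Webster \cite{LW} extended this to all $G(m,p,n)$ and to spherical rational Cherednik algebras of these groups. Schwarz \cite{S1,S2} gave elementary proofs which also cover permutation groups and generalized Weyl algebras. Hartwig \cite{Ha} treated the noncommutative Kleinian singularities of type $D$. LePage and Webster ask whether their results extend to the exceptional reflection groups, and Hartwig asks about type $E$. We show that in both cases no Galois order structure exists, and we find the exact range of the theorem of \cite{FS}.

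In Section \ref{sec-Galois} we prove that every Galois ring structure on these algebras comes from a lattice of translations of an affine space. In Section \ref{sec-fib} we turn such a structure into a Lagrangian fibration by algebraic tori and study its symmetries. The main results are deduced in Section \ref{sec-inv}.

Our first result concerns reflection groups. We write $U_c(W)$ for the spherical rational Cherednik algebra, so that $U_0(W)=A_n^W$.

\begin{theorem}\label{main1}
For a finite reflection group $W\subset GL_n(\k)$ the following are equivalent.
\begin{itemize}
\item[(i)] $A_n^W$ is a Galois order over some commutative subalgebra.
\item[(ii)] For some $c$, the algebra $U_c(W)$ is a Galois ring over some commutative subalgebra.
\item[(iii)] $W$ is conjugate to a block diagonal product $\prod_i G(m_i,p_i,n_i)$ with $\sum_i n_i=n$.
\end{itemize}
\end{theorem}

The commutative subalgebra is arbitrary here; it need not be graded, Noetherian or Harish-Chandra. The theorem excludes $G_4,\dots,G_{37}$, and also $S_{n+1}$ acting on $\k^n$ for $n\ge4$. Since quantized Coulomb branches are Galois orders \cite{We}, none of the excluded algebras is a quantized Coulomb branch.

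Our second result treats all finite linear groups, for the subalgebra used in \cite{FS}.

\begin{theorem}\label{main2}
Let $W\subset GL_n(\k)$ be finite and $\Gamma=\k[t_1,\dots,t_n]\cap A_n^W$. The following are equivalent.
\begin{itemize}
\item[(i)] $A_n^W$ is a Galois ring over $\Gamma$.
\item[(ii)] $A_n^W$ is a Galois order over $\Gamma$.
\item[(iii)] After conjugation by a diagonal matrix, $W=H\rtimes P$, where $H$ consists of diagonal matrices and $P$ of permutation matrices.
\end{itemize}
In this case $A_n^W$ is free as a left (right) $\Gamma$-module if $P$ is generated by transpositions, and is not flat otherwise.
\end{theorem}

The sufficiency of (iii) is elementary and follows the lines of \cite{FS,S1}; its necessity is the main point. The last assertion shows that the invariants of the alternating group are not projective over $\Gamma$ for $n\ge3$. This disproves the conjecture of Futorny, recorded in \cite{S1}, that every Galois order is projective.

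Our third result concerns symplectic groups.

\begin{theorem}\label{main3}
Let $W\subset Sp_{2n}(\k)$ be finite.
\begin{itemize}
\item[(i)] If $A_n^W$ is a Galois ring, then $W$ has an abelian normal subgroup $H$ such that $W/H$ embeds in the Weyl group of type $B_n$.
\item[(ii)] If $n=1$ and $W$ is of type $E_6$, $E_7$ or $E_8$, then no quantization of $\k^2/W$ is a Galois ring.
\end{itemize}
\end{theorem}

Together with \cite{FO,Ha}, part (ii) decides which noncommutative Kleinian singularities are Galois orders. For $n\ge 2$, arbitrary $\Gamma$ and groups which are not reflection groups, we obtain a necessary condition but not a classification.

Several of our tools are borrowed. The Poisson bracket on the center modulo $p$ is used as in \cite{BK,Ts}. Tikaradze \cite{Ti} combined it with fundamental groups to study fixed rings. The Krull dimension arguments for skew fields follow Resco and Stafford \cite{Re,St}. The proof of Theorem \ref{main2} uses the leading-term case of the Ore--Sato theorem \cite{Sa}, which we reprove.

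\section{Galois rings}\label{sec-Galois}

Let $\Gamma$ be a commutative domain over $\k$ with fraction field $K$, and let $L/K$ be a finite Galois extension with group $G$. Let $\M\subset\operatorname{Aut}_\k L$ be a monoid normalized by $G$, whose elements have distinct restrictions to $K$. Put $\K=(L*\M)^G$.

\begin{definition}[\cite{FO}]
A subalgebra $U\subset\K$ which contains $\Gamma$ and is finitely generated over it is a \emph{Galois ring} if $KU=UK=\K$. It is a \emph{Galois order} if, in addition, every finite dimensional left (right) $K$-subspace of $\K$ meets $U$ in a finitely generated left (right) $\Gamma$-module.
\end{definition}

Thus $\K$ is the left and the right localization of $U$ at $\Gamma\setminus0$. For a finite $G$-stable set $S\subset\M$, let $\K_S$ consist of the elements supported in $S$. Galois descent gives
\begin{equation}\label{descent}
L\otimes_K\K_S=\bigoplus_{\mu\in S}L\mu=\K_S\otimes_KL .
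\end{equation}
So the right multiplications by $\gamma\in K$ are left $K$-linear operators on $\K_S$, simultaneously diagonalizable over $L$, with eigenvalues $\mu(\gamma)$.

An element of $G$ which fixes all the fields $\mu(K)$ pointwise commutes with $\M$. We can therefore shrink $L$ without changing $\K$, and we always assume that the fields $\mu(K)$ generate $L$.

\subsection{Quantizations}
Let $V$ be a symplectic space of dimension $2n\ge2$ with form $\omega$, and let $W\subset Sp(V)$ be finite. A \emph{quantization} of $V/W$ is a filtered algebra $U$ with $[U_{\le i},U_{\le j}]\subset U_{\le i+j-2}$ and $\gr U=\k[V]^W$ as graded Poisson algebras. It is a Noetherian domain. The degree and the symbol $\sigma$ extend to $\Frac U$, where still $\deg[a,b]\le\deg a+\deg b-2$. The center of $\Frac U$ is $\k$, because a central element has a Poisson central, hence constant, symbol. We consider three types of quantizations:
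\begin{itemize}
\item[(A)] $A_n^W$ with the Bernstein filtration;
\item[(C)] $U_c(W)$, for a reflection group $W\subset GL_n$ and $V=\k^n\oplus(\k^n)^*$;
\item[(K)] any quantization with $n=1$; this includes the noncommutative Kleinian singularities of \cite{CBH}.
\end{itemize}

We recall (C) in the conventions of \cite{BC}. Let $\alpha$ run over equations of the reflecting hyperplanes. Let $n_\alpha$ be the order of the cyclic stabilizer of the hyperplane, and $e_{\alpha,i}$ the primitive idempotents of this stabilizer. Put $\Delta=\prod\alpha^{n_\alpha}$. The Dunkl operators are
$$T_y=\partial_y-\sum_\alpha\frac{\alpha(y)}{\alpha}\sum_{i=1}^{n_\alpha-1}n_\alpha c_{\alpha,i}e_{\alpha,i},$$
where $c$ is $W$-invariant. For homogeneous $P\in\k[V]^W$, let $u_P\in A_n[\Delta^{-1}]^W$ be the operator by which $P(x,T)$, with the $x_i$ on the left, acts on invariant functions. It depends polynomially on $c$ and has Bernstein symbol $P$. The $u_P$ span $U_c$, and $U_c[\Delta^{-1}]=A_n[\Delta^{-1}]^W$. So in types (A) and (C) we have $\Frac U=F_n^W$, where $F_n=\Frac A_n$.

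We use two further results. First, $U_c$ has finite length as a bimodule over itself \cite[Theorem 1.3]{Lo}. Being a domain, it therefore has a least nonzero ideal. Second, suppose that all $c_{\alpha,i}$ are nonnegative integers. Then $U_c$ is the algebra of all invariant differential operators with rational coefficients that preserve the space $Q_c$ of quasi-invariants, and $\Delta^N\k[x]\subset Q_c\subset\k[x]$ for large $N$ \cite[Sections 2 and 4]{BC}. Hence
\begin{equation}\label{sandwich}
\Delta^NA_n^W\subset U_c,\qquad U_c\,\Delta^N\subset A_n\qquad(c\text{ nonnegative integral},\ N\gg0).
\end{equation}
These results are stated over $\mathbb C$. Both conclusions pass to $\k$ through the algebraic closure of $\Q(c)$. For the first one, note that a nonzero ideal of a scalar extension of $U_c$ meets $U_c$, since $\Frac U_c$ is central simple.

\subsection{Rigidity}
In this subsection $U$ is of type (A), (C) or (K) and is a Galois ring over $\Gamma$. We replace $\Gamma$ by $K\cap U$ and regard $\K$ as a subring of $\Frac U$. Note that $\Gamma\ne\k$, since otherwise $U=\k$.

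\begin{lemma}
$\M$ is a group.
\end{lemma}

\begin{proof}
Some nonzero $u$ lies in every nonzero ideal of $\K$. Indeed, in type (A) the ring $U$ is simple \cite{Mo}, and in type (C) it has a least nonzero ideal. In type (K) a nonzero ideal of $U$ has finite codimension, as $V/W$ is symplectic away from the origin, so it meets $\Gamma\setminus 0$.

Every nonempty two-sided ideal of the monoid $\M$ contains a nonempty $G$-stable one, which supports a nonzero ideal of $\K$. So an element $\mu$ of the support of $u$ lies in every such ideal. Given $\nu\in\M$, write $\mu=a\mu\nu b$ with $a,b\in\M$. The right ideals $a^i\mu\M$ form an increasing chain. It stabilizes, because $L*\M$ is a finite $\K$-module and hence Noetherian. From $a^{i+1}\mu\nu b\M=a^{i+1}\mu\M$ we get $\nu b\M=\M$. So $\nu$ is invertible.
\end{proof}

\begin{lemma}\label{coord}
For finite $G$-stable $S\subset\M$ there is a left $K$-linear isomorphism $\phi:\K_S\to K^{|S|}$ such that $\phi(\K_S\cap U)\subset\Gamma^{|S|}$ and $\deg u-\max_j\deg\phi_j(u)$ is bounded on $\K_S\setminus0$.
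\end{lemma}

\begin{proof}
For $\nu\in SS^{-1}\setminus1$ choose $\gamma\in\Gamma$ with $\nu(\gamma)\ne\gamma$. Let $\sum a_iX^i\in\Gamma[X]$ be a nonzero scalar multiple of the minimal polynomial of $\nu(\gamma)$ over $K$. The operator $y\mapsto\sum a_iy\gamma^i$ kills the $\nu$-component of $y$ and multiplies its identity component by a nonzero element of $\Gamma$. Let $\theta$ be the product of these operators over all $\nu$. It preserves $U$ and raises degrees by a bounded amount. On $\K_{SS^{-1}}$ it is a nonzero multiple of the identity coefficient.

Choose a right basis $u_j\in U$ of $\K_{S^{-1}}$ and put $\phi_j(u)=\theta(uu_j)$. By \eqref{descent}, $\phi$ is injective, hence bijective. Clearly $\deg\phi_j(u)\le\deg u+O(1)$. The opposite bound follows from $u=\sum\phi_j(u)e_j$, where $e_j$ is the preimage of the standard basis.
\end{proof}

\begin{theorem}\label{rigid}
Without changing $K\subset\K$ or $L$, we can choose $\M$ to be a lattice $M\simeq\Z^n$ acting by translations on $L=\k(\t)$, where $\t=M\otimes\k$, and $G$ acts linearly through an embedding $G\subset GL(M)$. Moreover $\delta\,\k[\t]^G\subset U$ for some nonzero $\delta\in\Gamma$.
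\end{theorem}

\begin{proof}
Put $\Pi=\M G\subset\operatorname{Aut}_\k L$. It is finitely generated, because $U$ is. The function $-\deg$ is a valuation on $K$. Let $w$ run over the finitely many extensions of $\deg$ to $L$.

\emph{Step 1.} For $\gamma\in K^\times$, the operator $u\mapsto u\gamma-\gamma u$ on $\K_S$ raises degrees by at most $\deg\gamma-2$. By Lemma \ref{coord}, its $N$-th power has matrix entries of degree at most $N(\deg\gamma-2)+O(1)$. The same bound holds for the eigenvalues. Letting $N\to\infty$ gives
\begin{equation}\label{near}
w(\mu(\gamma)-\gamma)\le\deg\gamma-2\qquad(\mu\in\Pi).
\end{equation}
In particular $\Pi$ permutes the extensions $w$.

Fix $w$. Let $M$ be the group of those $\mu\in\Pi$ which preserve $w$ and act trivially on $\gr_wL$. We claim that $\Pi=MG$. As $G$ is transitive on the extensions, it suffices to consider $\mu$ preserving $w$. By \eqref{near}, such $\mu$ is trivial on $\gr K$. Let $G_w$ be the decomposition group. The field $L^{G_w}$ has the same value group and residue field as $K$, so averaging gives $(\gr_wL)^{G_w}=\gr K$. By Galois theory, $\mu$ acts on $\gr_wL$ as an element of $G_w$. This proves the claim.

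\emph{Step 2.} Let $R\subset L$ be the subalgebra generated by all $\mu(\Gamma)$, $\mu\in\Pi$. In Lemma \ref{coord} choose $0\neq\delta\in\Gamma$ with all $\delta e_j\in U$. Then right multiplication by any $\gamma\in\Gamma$ has matrix entries in $\delta^{-1}\Gamma$. These matrices are diagonalized simultaneously, so each $\mu(\Gamma)$ lies in a finitely generated $\Gamma$-submodule of $L$. Hence so does every finitely generated subalgebra of $R$. Applying the trace to $K$, we obtain:
\begin{equation}\label{conductor}
\text{if $C\subset R^G$ is a finitely generated algebra, then $\delta C\subset\Gamma$ for some $0\ne\delta\in\Gamma$.}
\end{equation}
For $0\neq f\in R^G$, all $\sigma(\delta)\sigma(f)^N$ are therefore polynomials, so $\sigma(f)\in\k[V]$. Thus the elements of $R^G$ of degree at most $N$ form a finite dimensional space.

Since $KR=L$, there is a $K$-basis $b_j\in R$ of $L$. The map $f\mapsto(\operatorname{tr}(b_jf))_j$ embeds $R$ in $(R^G)^{|G|}$. It follows that the spaces $R_N=\{f\in R:\max_w w(f)\le N\}$ are finite dimensional. They are $\Pi$-stable, and $M$ acts on them by unipotent operators.

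\emph{Step 3.} The ring $\Frac U\otimes_\k K$ is a localization of the Noetherian ring $U\otimes_\k K$, and it is free over $K\otimes_\k K$. So $K\otimes_\k K$ is Noetherian, and $K$ is a finitely generated field \cite{RSW}. Choose $N$ such that $R_N$ generates the field $L$.

The Zariski closure $\mathbf P$ of $M$ in $GL(R_N)$ is a connected unipotent group. It is the identity component of the closure of $\Pi$. Since $G\cap\mathbf P=1$, we have $M=\Pi\cap\mathbf P$ and $\Pi=M\rtimes G$. If $e$ is the averaging idempotent of $G$, then $\K\simeq e(L*\Pi)e\simeq(L*M)^G$. So we may replace $\M$ by $M$.

The group $M$ is finitely generated, torsion free and nilpotent, and its Hirsch length $h$ is at least $\dim\mathbf P$. The field $L^\Pi$ is central in $\K$, so $L^\Pi=\k$ and hence $L^{\mathbf P}=\k$. By Rosenlicht's theorem, $\mathbf P$ has a dense orbit in $\Spec\k[R_N]$. Orbits of unipotent groups on affine varieties are closed and are affine spaces. So $\Spec\k[R_N]$ is a single orbit, an affine space of some dimension $d$ with $1\le d\le h$.

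\emph{Step 4.} Let $S\ni1$ be a finite symmetric $G$-stable generating set of $M$. Choose a left basis of $\K_S$ in $U$. By \eqref{descent}, products of $N$ basis elements span $\K_{S^N}$ on the left, so $|S^N|$ of them are left $K$-independent. Multiply these by the monomials of degree at most $N$ in $d$ algebraically independent elements of $\Gamma$. This gives $N^d|S^N|=O(N^{2n})$. By the Bass--Guivarc'h formula \cite{Ba}, $|S^N|\asymp N^\rho$, where $\rho\ge h$, with equality only for abelian $M$. Thus
\begin{equation}\label{growth}
d+h\le d+\rho\le2n .
\end{equation}
For $n=1$ this gives $d=h=1$.

In types (A) and (C) we use Krull dimension. It does not increase under localization, under passage to an overring which is a finite module, or under passage to a subring over which the ring is faithfully flat. A skew Laurent extension raises it by at most one \cite[Section 6.5]{MR}. With $\mathcal F=F_n^{\rm op}$ we obtain
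$$\Kdim(F_n\otimes\mathcal F)\le\Kdim(F_n^W\otimes\mathcal F)\le\Kdim(\K\otimes\mathcal F)\le\Kdim((L*M)\otimes\mathcal F)\le d+h .$$
The elements $x_i\otimes1-1\otimes x_i$ and $\partial_i\otimes1-1\otimes\partial_i$ generate a polynomial ring in $2n$ variables, over which $F_n\otimes\mathcal F$ is flat. It is faithfully flat, because each maximal ideal kills $1$ in the bimodule $F_n$ twisted by a translation of $V$. Hence $d+h\ge2n$. By \eqref{growth}, $M$ is abelian and $d+h=2n$.

Now $\k[M]^G\subset F_n$ generates a field $F$ of transcendence degree $h$. Therefore
$$h=\Kdim(F\otimes F)\le\Kdim(F_n\otimes F)\le\Kdim A_n(F)=n,$$
and $d=h=n$.

So in all types $\mathbf P$ is a vector group of dimension $n$ acting simply transitively on $\Spec\k[R_N]$, and $M\simeq\Z^n$ spans it. The group $G$ acts by affine maps, and we take a fixed point as origin. The last assertion follows from \eqref{conductor}, since $\k[\t]=\k[R_N]\subset R$.
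\end{proof}

\section{Torus fibrations}\label{sec-fib}

Let $W\subset Sp(V)$ be finite. Let $\t=\t_\Q\otimes\k$ be an $n$-dimensional space with rational linear coordinates $t_i$, let $L=\k(\t)$, and let $G\subset GL(\t_\Q)$ be finite. Given a dominant morphism $V\to\t/G$, we fix a compositum $E$ of $L$ and $\k(V)$ over $L^G$. We extend the Poisson bracket to $E$ and put $\xi_i=\{t_i,\cdot\}$.

\begin{definition}
A dominant $W$-invariant morphism $\pi:V\to\t/G$ is a \emph{torus fibration} of $(V,W)$ if the following hold.
\begin{itemize}
\item[(T1)] For every subgroup $W'\subset W$, the fibers of $\pi|_{V^{W'}}$ have dimension at most $\frac12\dim V^{W'}$.
\item[(T2)] $\{t_i,t_j\}=0$, and the $\xi_i$ are diagonalizable on the ring $L\cdot\k[V]^W$ with rational eigenvalues.
\item[(T3)] The algebraic closure $L'$ of $L$ in $E$ is Galois over $L$.
\end{itemize}
\end{definition}

The restriction $\k[V]^W\to\k[V^{W'}]$ is a Poisson map, so (T1) and (T2) give
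\begin{equation}\label{half}
\dim\pi(V^{W'})=\tfrac12\dim V^{W'} .
\end{equation}

\subsection{Symmetries}
Let $\pi$ be a torus fibration and let $X$ be the normalization of $V$ in $E$. Put $\widetilde W=\Gal(E/\k(V)^W)$ and $G_0=\Gal(E/\k(V))$, so that $\widetilde W/G_0=W$. Restriction to $L$ gives a map $\widetilde W\to G$ which is injective on $G_0$. Denote its kernel by $H$. The morphism $X\to\t$ is equivariant, and its fibers have dimension at most $n$. We write $v_D$ for the valuation of a prime divisor $D\subset X$.

\begin{proposition}\label{structure}
\begin{itemize}
\item[(i)] $H$ is abelian. For a suitable choice of the coordinates $t_i$ we have $L\cdot\k[X]=L[z_1^{\pm1},\dots,z_n^{\pm1}]$ with $\{t_i,z_j\}=\delta_{ij}z_j$.
\item[(ii)] Every irreducible $q\in\k[\t]$ has zeros on $X$. Each component $D$ of its zero set dominates $\{q=0\}$, and $v_D(q)=1$.
\item[(iii)] If a prime divisor $D$ is ramified over $V$, its inertia group is generated by a reflection of $\t$, and $D$ dominates the mirror. The group $G_0$ is generated by reflections.
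\item[(iv)] If $D$ and $D'$ dominate $\{q=0\}$, then $\sum_i(v_D(z_i)-v_{D'}(z_i))\,t_i$ is constant on $\{q=0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
The generic fiber $X_L=\Spec(L\cdot\k[V])$ of $X\to\t$ is smooth and unramified over $V$. So the $\xi_i$ trivialize its tangent bundle. By \eqref{half}, $H$ acts freely on $X_L$, with quotient $\Spec(L\cdot\k[V]^W)$. By (T2), the $\xi_i$ generate a torus action on this quotient, and all orbits are open. So the geometric components of $X_L/H$ are tori. The geometric components of its \'etale cover $X_L$ are then isogenous tori, on which the $\xi_i$ are invariant vector fields. Consequently $L\cdot\k[X]=L'[z_1^{\pm1},\dots,z_n^{\pm1}]$, with brackets as in (i). With the appropriate sign convention,
\begin{equation}\label{omega}
\omega=\sum_i dt_i\wedge d\log z_i+\beta,
\end{equation}
where $\beta$ is closed and is killed by contraction with each $\xi_i$. Hence $\beta=\sum b_{ij}\,dt_i\wedge dt_j$ with $b_{ij}\in L'$.

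The image in $\t$ of a prime divisor $D$ has dimension at least $n-1$, and the inertia group fixes this image pointwise. A rational linear map of finite order which fixes a hyperplane is the identity or a reflection of order two. This proves the first part of (iii). The second part follows from purity of the branch locus, since $V$ is simply connected.

If $q$ had no zeros on $X$, then $\prod_{g\in G_0}g(q)$ would be a nonconstant unit of $\k[V]$. Let $D$ be a component of the zero set, put $m=v_D(q)$, and let $e\in\{1,2\}$ be the ramification index of $D$ over $V$. The form $\omega^n$ vanishes along $D$ to order $e-1$. By \eqref{omega}, it is a multiple of $\bigwedge dt_i\wedge\bigwedge d\log z_i$ by a nonzero constant. Hence it is $q$ times a form with at most a simple pole along $D$, and $m\le e$. If $e=2$, then $q$ is linear and the inertia reflection sends $q$ to $-q$, so $m$ is odd. Thus $m=1$, which proves (ii).

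By (ii) and (T3), $L'/L$ is unramified along every divisor of $\t$. So $L'=L$. Then $H$ is the Galois group of a geometrically connected \'etale cover of a torus, so it is abelian. This proves (i).

Finally, $\beta+\sum v_D(z_i)\,dt_i\wedge d\log q$ is a rational form on $\t$, and by \eqref{omega} its pullback is regular along $D$. By (ii), $X\to\t$ is smooth at the generic point of $D$, so this form is regular along $\{q=0\}$. Subtracting the corresponding form for $D'$ gives (iv).
\end{proof}

For $a\in L^\times$ we say that $az^\mu$ has \emph{weight} $\mu\in\Z^n\subset\t_\Q$.

\begin{theorem}\label{signed}
If $(V,W)$ has a torus fibration, then $W$ acts on $\Q^n$ by signed permutation matrices, with abelian kernel, in such a way that $\dim(\Q^n)^{W'}\ge\frac12\dim V^{W'}$ for every subgroup $W'$.
\end{theorem}

\begin{proof}
The finite reflection group $G_0$ acts simply transitively on its chambers. So the stabilizer of a chamber in $\widetilde W$ maps isomorphically onto $W$. This gives an action of $W$ on $\t_\Q$ with kernel $H$.

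The ring $C=\k[\t]^{G_0}\subset\k[V]$ is a polynomial ring. A $W$-stable space of homogeneous generators makes $\t/G_0$ a linear representation of $W$. The map $\t\to\t/G_0$ is \'etale at a $W$-fixed point of the open chamber, so this representation is isomorphic to $\t$. As $V^{W'}$ maps into $(\t/G_0)^{W'}$, the inequality follows from \eqref{half}.

It remains to write $\t_\Q$ as a direct sum of lines permuted by $W$. In the span of the roots of $G_0$ we take the lines of the simple roots. The complement is $\t_\Q^{G_0}$. Let $F=\Frac C$ and $\mathcal U=(F\cdot\k[V])^\times/F^\times$. We have $F\cdot\k[V]=L[z^{\pm1}]^{G_0}$. So the weight defines an equivariant isomorphism $\mathcal U\otimes\Q\simeq\t_\Q^{G_0}$; surjectivity is seen by taking norms.

Both $C$ and $\k[V]$ are factorial. By (T1), an irreducible element of $\k[V]$ divides at most one irreducible $u\in C$, up to scalars. Hence $\mathcal U\otimes\Q=\bigoplus_u\mathcal U_u$, where $\dim\mathcal U_u=r-1$ if $u$ has $r$ distinct irreducible factors $f_1,\dots,f_r$ in $\k[V]$. The group $W$ permutes these summands, and it suffices to show $r\le2$.

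Fix an irreducible factor $q\in\k[\t]$ of $u$. Since $G_0$ is transitive on these factors, we can choose divisors $D_j\subset X$ over $\{f_j=0\}$ which all dominate $\{q=0\}$. The valuations $v_{D_j}$ agree on $L$. So $v_{D_j}-v_{D_1}$ is a linear function of the weight. By Proposition \ref{structure}(iv), these functions span a space of dimension at most one. But the matrix $\big((v_{D_j}-v_{D_1})(f_l)\big)_{j,l\ge2}$ is diagonal and invertible. Hence $r\le2$.
\end{proof}

\subsection{Fixed subspaces}

\begin{proposition}\label{restrict}
Let $N$ be a normal subgroup of $W$ with $Y=V^N\neq0$, and let $\overline W$ be the image of $W$ in $Sp(Y)$. If $(V,W)$ has a torus fibration, then so does $(Y,\overline W)$.
\end{proposition}

\begin{proof}
Let $Y'\subset X$ be a component of the preimage of $Y$. Let $Z\subset\widetilde W$ be its stabilizer and $I\subset Z$ its pointwise stabilizer. Then $\k(Y')^Z=\k(Y)^W$. The ring $\O_{X,Y'}^I$ is a localization of an \'etale $\k[V]^W$-algebra and has residue field $\k(Y')$. So it is closed under the bracket, and its residue map is Poisson.

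Let $\a\subset\t$ be the closure of the image of $Y'$, and put $L_Y=\k(\a)$. By \eqref{half}, $\dim\a=\frac12\dim Y$. Averaging a rational linear function $t$ over $I$ does not change $t|_{Y'}$. Hence, by (T2), the functions $t|_{Y'}$ Poisson commute, and their Hamiltonian derivations are diagonalizable on $L_Y\cdot\k[Y]^W$ with rational eigenvalues.

Suppose that no nontrivial rational combination of $t_1,\dots,t_r$ is constant on $\a$. Then the joint eigenvalues of the corresponding derivations span $\Q^r$. So these derivations are independent over $\k(Y')$, and $t_1,\dots,t_r$ are algebraically independent on $\a$. It follows that $\a$ is an affine subspace with rational direction. Take a $Z$-fixed point of $\a$ as origin. The inclusion $\k[\a]^Z\subset\k[Y]^W$ defines a morphism $Y\to\a/Z$. It satisfies (T2), and it inherits (T1) from $\pi$.

To verify (T3), let $L'_Y$ be the algebraic closure of $L_Y$ in $L_Y\k(Y)$. It lies in the normal ring $L_Y\cdot\k[Y]$. We show that it is abelian over $L_Y$. Let $(\O,\m)$ be the local ring of $\t$ along $\a$, and put $\R=\O\cdot\k[X]$. The image of the restriction map $\R\to\k(Y')$ contains $L'_Y$.

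Let $\mu$ be a weight parallel to $\a$. For irreducible $q\in\k[\t]\cap\m$, Proposition \ref{structure}(iv) shows that $v_D(z^\mu)$ is the same for all $D$ over $q$. So some $L$-multiple of $z^\mu$ is a unit of $\R$. Let $\zeta$ be its norm under the pointwise stabilizer of $\a$ in $\widetilde W$, and put $\nabla=\zeta^{-1}\{\zeta,\cdot\}$. On $L$ this derivation is a nonzero multiple of the constant vector field $\mu$, and it preserves each line $Lz^\nu$.

We check that $\nabla$ preserves $\R$. This is clear along divisors unramified over $V$. Suppose a divisor $D$ of $\Spec\R$ has inertia reflection $s$ with mirror $\{q=0\}\supset\a$. Then $\zeta\in\O_D^s$, the ring $\O_D^s$ is unramified over $V$, and $\O_D=\O_D^s[q]$ with $\nabla q=0$. So $\nabla$ preserves $\O_D$. As $\zeta$ is $I$-invariant, $\nabla$ also preserves $\O_{X,Y'}^I$ and its maximal ideal. It therefore preserves the maximal ideal of $\O_{X,Y'}$, which is the radical of the ideal generated by the former. So $\nabla$ descends to $\k(Y')$. We fix such derivations for a set of weights $\mu$ forming a basis of the direction of $\a$.

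Let $\delta$ be the product of the equations of the mirrors of $G_0$ containing $\a$; then $\nabla\delta=0$. The bracket has at most a simple pole along each ramified divisor, so $\delta\xi_i$ preserves $\R$. Choose a finite set $S$ of weights such that the image of $\R_S=\R\cap\bigoplus_{\nu\in S}Lz^\nu$ in $\k(Y')$ contains $L'_Y$. The projections onto the summands are polynomials in the $\xi_i$, so for large $l$
$$\R_S\subset\mathcal B=\bigoplus_{\nu\in S}\delta^{-l}(\R\cap Lz^\nu).$$
By Proposition \ref{structure}(ii), each summand of $\mathcal B$ is a free $\O$-module of rank one. Each is stable under all $\nabla$.

By the Artin--Rees lemma, $\R_S/\m\R_S$ is a subquotient of some $\mathcal B/\m^{l'}\mathcal B$. The ideal $\m$ is generated by affine linear functions killed by all $\nabla$. Hence $L'_Y$, as a differential module over $L_Y$, has one-dimensional composition factors. The solution space of this module in $\overline{L_Y}$ has the field embeddings $L'_Y\to\overline{L_Y}$ as a basis. So the Galois group of the normal closure of $L'_Y$ preserves a complete flag in a faithful representation. Being finite, it is abelian.
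\end{proof}

\subsection{Reduction modulo a prime}

\begin{theorem}\label{modp}
If an algebra $U$ of type {\rm(A)} or {\rm(C)} is a Galois ring, then $(V,W)$ has a torus fibration.
\end{theorem}

\begin{proof}
Use the realization of Theorem \ref{rigid}, with coordinates $t_i$ dual to a basis $\mu_i$ of $M$. Put $\D=\k[\t]*M$. Then $\D^G\subset\K$ and $\Frac\D^G=F_n^W$. In type (A) put $\Delta=1$, and let $u_P$ be the $W$-average of $P(x,\partial)$.

\emph{Step 1: the primes.} Let $\sR\subset\k$ be a finitely generated ring containing $(2|G||W|)^{-1}$, over which $W$ and the Dunkl operators are defined. Fix homogeneous generators $f_j$ of $\Z[|G|^{-1}][t]^G$ and $P_j$ of $\sR[V]^W$. Fix also finite generating sets of the $\sR$-algebras $\D_\sR^G$ and $A_n(\sR)^W$.

Write each generator of $A_n(\sR)^W$ as a fraction of elements of $\D^G$. Write each $u_{P_j}$ as such a fraction with denominator in $\k[\t]^G$. Then write all these denominators, the generators of $\D_\sR^G$, and $f_j,\delta,\Delta$ as fractions of elements of $A_n$. Enlarge $\sR$ so that all nonzero coefficients in these expressions are units.

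By Cassels' theorem \cite{Ca}, $\sR$ embeds in $\Z_p$ for infinitely many primes $p$. Fix such an embedding. The $p$-adic Gauss valuation on $A_n(\Frac\sR)$ extends to its skew field of fractions. Let $\O$ be the valuation ring, so that $\O/p\O=\Frac A_n(\F_p)$. Bars denote reduction.

Let $\bar U$ be the image of $U\cap\O$. For $P$ in an integral homogeneous basis of the invariants, the $\bar u_P$ have independent symbols. So they form a basis of $\bar U$. In particular, elements of $\bar U$ of degree at most $l$ are polynomials of degree at most $l$ in the $\bar u_{P_j}$. In type (C), the parameter $c$ is congruent modulo $p$ to a nonnegative integral parameter, which gives the same $\bar U$. Take $N$ divisible by $p$ in \eqref{sandwich}. We obtain a central element $\eta=\bar\Delta^N\ne0$ with
\begin{equation}\label{eta}
\eta A_n(\F_p)^W\subset\bar U,\qquad\eta\,\bar U\subset A_n(\F_p).
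\end{equation}
In type (A) this holds with $\eta=1$.

\emph{Step 2: the centers.} Identify the center $\F_p[x^p,\partial^p]$ of $A_n(\F_p)$ with $\F_p[V]$, equivariantly for $W$. The domain $\bar\D=\F_p[t]*M$ is finite over its center $\F_p[\tau,z^{\pm1}]$, where $\tau_i=t_i^p-t_i$ and $z_i=\mu_i^p$.

By Step 1 we have a homomorphism $\bar\D^G\to\Frac A_n(\F_p)$ whose image generates the skew field $\Frac A_n(\F_p)^W$. A nonzero kernel would meet $\F_p[\tau,z^{\pm1}]^G$. The image would then generate a skew field finite over a field of transcendence degree less than $2n$, which is impossible. So $\Frac\bar\D^G\simeq\Frac A_n(\F_p)^W$. The groups $G$ and $W$ act faithfully on the respective centers, so Galois descent gives
\begin{equation}\label{centers}
\F_p(\tau,z)^G\simeq\F_p(V)^W .
\end{equation}
This isomorphism preserves the bracket $\{\bar a,\bar b\}=\overline{[a,b]/p}$. On $\F_p[V]$ it is the standard bracket up to sign \cite{BK}. On the other side, direct computation gives $\{\tau_i,\tau_j\}=\{z_i,z_j\}=0$ and $\{\tau_i,z_j\}=\pm\delta_{ij}z_j$. So $\omega=\pm\sum d\tau_i\wedge d\log z_i$.

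\emph{Step 3: uniform bounds.} The element $f_j(\tau)\in\F_p[t]^G$ is a polynomial of degree at most $p\deg_t f_j$ in the $\bar f_l$. Lift it to $\Z[|G|^{-1}][t]^G$. Theorem \ref{rigid} and \eqref{eta} then give $\eta\,\bar\delta f_j(\tau)^m\in A_n(\F_p)$ for all $m$. Since $A_n(\F_p)$ is free over the factorial ring $\F_p[V]$, it follows that $f_j(\tau)\in\F_p[V]$. Its Bernstein degree is $O(p)$, so its degree in $x^p,\partial^p$ is bounded independently of $p$. The $f_j(\tau)$ define a dominant morphism $\pi:V\to\t/G$ over $\F_p$.

Next, $\eta P_j(x^p,\partial^p)^m\in\bar U$ by \eqref{eta}. So this element lies in $\F_p(t)*M$, with support in a ball of radius $C_0(\deg\eta+mp\deg P_j)$, where $C_0$ does not depend on $p$. Being central, it lies in the factorial ring $\F_p(\tau)[z^{\pm1}]$. Letting $m\to\infty$, we see that $P_j\in\F_p(\tau)[z^{\pm1}]$, with exponents bounded independently of $p$. So there is a constant $C$, independent of $p$ and unchanged if $\sR$ is localized, such that $\pi$ has degree at most $C$ and, with $\xi_i=\{\tau_i,\cdot\}$,
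\begin{equation}\label{bounded}
\prod_{|l|\le C}(\xi_i-l)\,P_j=0\qquad\text{for all }i,j .
\end{equation}

\emph{Step 4: the fibers are isotropic.} Work over $\overline\F_p$, and let $Y$ be an irreducible subvariety of a fiber of $\pi$. The field $\overline\F_p(V)(\tau)$ contains the $z_i$, and it is Galois over $\overline\F_p(V)$ of degree prime to $p$. Extend to it the valuation given by the order of vanishing along $Y$. We get a divisor $D$, with uniformizer $y$, whose function field is separable over that of $Y$. Each $\tau_i$ is a constant $b_i$ on $D$. The form $\lambda=\sum(\tau_i-b_i)\,d\log z_i$ lies in $\O_D\,dy+y\,\Omega^1_{\O_D}$, so it restricts to zero on $D$. Hence $\omega=\pm d\lambda$ restricts to zero on $D$, and therefore on $Y$. Each $V^{W'}$ is symplectic, so (T1) holds.

\emph{Step 5: return to characteristic zero.} Consider the $\sR$-scheme of finite type of tuples $(\pi_j)$ of polynomials on $V$ of degree at most $C$. Fix a $G$-stable affine open $\t^\circ\subset\t$ over $\sR$, with nonempty fibers, on which $G$ acts freely. On it $dt_i=\sum a_{ij}\,df_j$ with regular $a_{ij}$. Impose the following conditions.
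\begin{itemize}
\item The $\pi_j$ Poisson commute, and $f_j\mapsto\pi_j$ defines a $W$-invariant morphism $V\to\t/G$ satisfying (T1).
\item The geometric generic fiber of $V/W\to\t/G$ is irreducible.
\item With $\xi_i=\sum a_{ij}\{\pi_j,\cdot\}$, the functions \eqref{bounded} vanish on $V\times_{\t/G}\t^\circ$.
\end{itemize}
These conditions are constructible \cite[\S9]{EGA}. By Steps 3 and 4 and \eqref{centers}, they are satisfied over $\overline\F_p$. We may first invert any nonzero element of $\sR$, so the image of this constructible set is dense in $\Spec\sR$. It therefore contains the generic point, and there is a solution over $\k$.

The solution satisfies (T1) and (T2). By the second condition, $L\,\k(V)^W$ is a regular extension of $L$. Since $E$ is Galois over $L\,\k(V)^W$, condition (T3) holds as well.
\end{proof}

Theorems \ref{modp} and \ref{signed} prove Theorem \ref{main3}(i).

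\section{Invariant differential operators}\label{sec-inv}

\subsection{Monomial groups}
Put $\Lambda=\k[t_1,\dots,t_n]$ and $L_0=\Frac\Lambda$. The localization of $A_n$ at $\Lambda\setminus0$ is $L_0*\Z^n=\bigoplus L_0x^\mu$, where $x^\mu t_i=(t_i-\mu_i)x^\mu$. The elements
$$v_\mu=\prod_i x_i^{\max(\mu_i,0)}\partial_i^{\max(-\mu_i,0)}$$
form a left and a right basis of $A_n$ over $\Lambda$.

\begin{proof}[Proof of Theorem \ref{main2}]
Put $U=A_n^W$ and assume (iii). Let $M_0$ be the lattice of those $\mu$ for which $x^\mu$ is $H$-invariant. It has finite index in $\Z^n$. We have $\Gamma=\Lambda^P$ and $U=(\bigoplus_{\mu\in M_0}\Lambda v_\mu)^P$. Clearing denominators gives $KU=UK=(L_0*M_0)^P$, and $U$ is finitely generated since $\gr U$ is. A finite dimensional $K$-subspace meets $U$ inside a finite sum of modules $\Lambda v_\mu$. Such a sum is Noetherian over $\Gamma$ on both sides. This proves (ii), which implies (i).

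As a left or right $\Gamma$-module, $U$ is the direct sum of the $\Lambda^{P_\mu}$ over representatives $\mu$ of the $P$-orbits in $M_0$. These are graded direct summands of $\Lambda$, and $\Lambda$ itself occurs. By the Chevalley--Shephard--Todd--Serre theorem, $\Lambda$ is free over $\Lambda^P$ if $P$ is generated by reflections, that is, by transpositions, and is not flat otherwise. This proves the last assertion.

Now assume (i). By Theorem \ref{rigid}, $\Gamma$ has transcendence degree $n$. So no nonzero translation fixes $\Gamma$ pointwise, and the centralizer of $\Gamma$ in $A_n$ is $\Lambda$. Thus $W$ preserves $\Lambda$. It therefore normalizes the diagonal Cartan subalgebra of $\mathfrak{gl}_n$ and is monomial. Let $H$ be its diagonal subgroup, put $P=W/H\subset S_n$, and define $M_0$ as above. Then $\Gamma=\Lambda^P$ and $\K=\mathcal B^P$, where $\mathcal B=\bigoplus_{\mu\in M_0}L_0x^\mu=L_0\otimes_K\K$. Here $P$ permutes the $x^\mu$ only up to scalars.

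We compare this with the realization $\K=(L*M)^G$ of Theorem \ref{rigid}. Both $L$ and $L_0$ are generated by the eigenvalues of the right multiplications by $K$ on $\K$. For $L_0$ this holds because some $\mu\in M_0$ has trivial stabilizer in $P$. So we can identify $L=L_0$ and $G=P$. Comparing the eigenvalues gives $MG=M_0G$. The abelian group $M_0$ centralizes a sublattice of finite index in $M$, so it lies in $M$. Both have index $|G|$, so $M_0=M$.

We now have a $G$-equivariant isomorphism of $(L,\K)$-bimodules $L*M=L\otimes_K\K=\mathcal B$, which matches the eigenlines $L\mu$ and $Lx^\mu$. It is multiplicative. Indeed, let $b\in L\mu$, $a\in L$ and $y=\sum y_\nu\in\K$. In either ring, $b\,(ay_\nu)$ equals $\mu(a)$ times the component of $by$ in degree $\mu+\nu$. Hence there are $a_\mu\in L^\times$ such that $\mu\mapsto a_\mu x^\mu$ is a $P$-equivariant homomorphism.

Let $\bar a_\mu$ be the leading homogeneous part of $a_\mu$. The identity $a_{\mu+\nu}(t)=a_\mu(t)a_\nu(t-\mu)$ shows that $\mu\mapsto\bar a_\mu$ is a homomorphism. Comparing the terms of degree $-1$ in $a_\nu(t-\mu)/a_\nu(t)=a_\mu(t-\nu)/a_\mu(t)$ gives
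$$\partial_\mu\log\bar a_\nu=\partial_\nu\log\bar a_\mu,$$
where $\partial_\mu$ is the directional derivative in $t$. For an irreducible homogeneous $q$, let $\ell_q(\mu)$ be the order of $\bar a_\mu$ along $q$. This is a linear function of $\mu$. The last identity shows that $q$ divides $\ell_q(\nu)\partial_\mu q-\ell_q(\mu)\partial_\nu q$, which therefore vanishes. So if $\ell_q\ne0$, then $q$ is proportional to $\ell_q(t)$. Hence
$$\bar a_\mu=\chi(\mu)\prod_{\ell_q\ne0}\ell_q(t)^{\ell_q(\mu)}$$
for a character $\chi:M\to\k^\times$.

By equivariance, $P$ permutes the nonzero functions $\ell_q$. So the product above is equivariant in $\mu$, and $P$ permutes the elements $\chi(\mu)x^\mu$. Extend $\chi$ to $\Z^n$ and rescale the $x_i$ so that $\chi=1$. Then each $g\in W$ acts on the $x^\mu$, $\mu\in M_0$, in the same way as its underlying permutation matrix $\bar g$. The diagonal matrix $\bar g^{-1}g$ fixes all these monomials, so it lies in $H$. Thus $\bar g\in W$, which proves (iii).
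\end{proof}

\subsection{Reflection groups}

\begin{proof}[Proof of Theorem \ref{main1}]
Theorem \ref{main2} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear. Assume (ii). By Theorem \ref{modp}, $(V,W)$ has a torus fibration.

By the classification \cite{ST}, each irreducible factor of $W$ is either a group $G(m,p,r)$ acting on $\k^r$, or a primitive group of rank at least two. The latter are $G_4,\dots,G_{37}$ and $S_{r+1}$ acting on $\k^r$ with $r\ge4$. Let $W_1,\dots,W_a$ be these primitive factors and $r_1,\dots,r_a$ their ranks. We must show that $W_i=S_{r_i+1}$ for all $i$ and that $\dim(\k^n)^W\ge a$. Each $W_i$ can then be combined with a trivial summand to form $G(1,1,r_i+1)$. Apply Proposition \ref{restrict} to the product of the remaining factors. This reduces us to $W=W_1\times\dots\times W_a$ and does not change $\dim(\k^n)^W$.

Take the signed permutation action of Theorem \ref{signed}. Each reflection of $W$ acts on $\Q^n$ as a reflection or trivially, and the fixed space of $W_i$ has codimension at most $r_i$. So the image of $W_i$ is a reflection subgroup of the group of signed permutations, of rank at most $r_i$. Such a group is a product of groups of types $A$, $B$, $D$ acting on disjoint blocks of coordinates, and its order is at most $2^{r_i}r_i!$.

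The kernel is an abelian normal subgroup of the primitive group $W_i$, so it is central. Hence $|W_i/Z(W_i)|\le2^{r_i}r_i!$. By the tables of \cite{ST}, the least value of $|W/Z(W)|$ over the exceptional groups of rank $r$ is as follows.
$$\begin{array}{c|ccccccc}
r&2&3&4&5&6&7&8\\\hline
\min|W/Z(W)|&12&60&576&25920&51840&1451520&348364800\\
2^rr!&8&48&384&3840&46080&645120&10321920
\end{array}$$
So no $W_i$ is exceptional.

Thus $W_i=S_{r_i+1}$ with $r_i\ge4$, and it acts faithfully on $\Q^n$. It is directly indecomposable and has no nontrivial abelian normal subgroup. So its image is a single group of type $A_{r_i}$, acting on a block of $r_i+1$ coordinates. Signed transpositions which share exactly one coordinate do not commute, so the blocks of different factors are disjoint. Therefore $n\ge\sum(r_i+1)$, that is, $\dim(\k^n)^W\ge a$.
\end{proof}

\subsection{Kleinian singularities}

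\begin{proof}[Proof of Theorem \ref{main3}{\rm(ii)}]
Suppose that a quantization $U$ of $\k^2/W$ is a Galois ring. By Theorem \ref{rigid}, $L=\k(t)$, the group $M$ consists of the integer shifts, and $G\subset\{\pm1\}$. Put $f=t^2\in K$. Since $\delta\,\k[f]\subset U$, the symbol $F=\sigma(f)$ is an invariant polynomial of some degree $m>0$. In types $E_6,E_7,E_8$ the least positive degree of an invariant is $6$, $8$, $12$ respectively. So $m>4$.

The operator $T(u)=uf-fu$ on $\K_S$ is diagonalizable over $L$. Its eigenvalues have the form $2jt+j^2$ with $j\in\Z$, so they have degree at most $m/2$. By Lemma \ref{coord}, $\deg T^Nu\le Nm/2+O(1)$ for each $u\in U$. For large $N$ this is less than $\deg u+N(m-2)$, which forces $\{F,\cdot\}^N\sigma(u)=0$. So $\{F,\cdot\}$ is locally nilpotent on $\k[V]^W$.

By Vasconcelos' theorem \cite{Va}, a derivation of a domain of characteristic zero is locally nilpotent if it is so on a stable subring over which the domain is integral. Hence $\{F,\cdot\}$ is locally nilpotent on $\k[V]$. The kernel of a locally nilpotent derivation contains every factor of each of its nonzero elements, so it contains all linear factors of $F$. The derivation is nonzero, so these factors are proportional. Then $W$ preserves a line in $\k^2$, which contradicts its irreducibility.
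\end{proof}

\end{document}
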